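\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Od}{\mathbb{O}_d}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mXhat}{\hat{\mathbf{X}}}
\newcommand{\mLambda}{\boldsymbol{\Lambda}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
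\newcommand{\one}{\mathbf{1}}
\newcommand{\ks}{\kappa_\star}
\newcommand{\ls}{\lambda_\star}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the minimax lower bound for latent positions in the generalized random dot product graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized random dot product graph describes a network by one vector in $\R^d$ per vertex. Yan and Levin proved a minimax lower bound for estimating these vectors in the two-to-infinity norm, using separate Hadamard matrix constructions for bounded and growing condition number. We give a short, self-contained proof based on a single block model in which one pair of vertices is pulled apart. The proof covers both regimes, every dimension $d\ge2$ and every admissible signature, and it gives an explicit absolute constant. The companion bound for subspace estimation follows from the same construction. We also find the minimax rate for $d=1$. There the bound holds when the condition number parameter is at most $n^{1-\epsilon}$, but is false in general.
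\end{abstract}

\section{Introduction}

Relational data in the natural and social sciences are often recorded as networks, and a common way to model them is to let unobserved vertex positions determine the edge probabilities \citep{Hoff2002}. In the random dot product graph \citep[RDPG;][]{Young2007,Athreya2018}, these probabilities are inner products of the positions. The generalized random dot product graph \citep[GRDPG;][]{Rubin2022} permits an indefinite inner product, and so contains every stochastic block model.

The positions are usually estimated by the adjacency spectral embedding \citep{Sussman2012}. For well-conditioned and sufficiently dense networks on $n$ vertices, its largest error over the vertices is of order $n^{-1/2}$ up to logarithmic factors \citep{Rubin2022}. A lower bound for the average squared error under the RDPG is due to \citet{Xie2020}. For the largest error, \citet[Theorem~1]{Yan2023} obtained a lower bound of order
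\begin{equation}\label{eq:rate}
\sqrt{\frac{\ks(\ls\wedge\log n)}{n}},
\end{equation}
where $\ks$ bounds the condition number of the probability matrix from above and $\ls$ bounds its nonzero singular values from below. Their proof treats bounded and growing $\ks$ separately and uses seventeen lemmas. Much of it is spent restoring orthonormality to a perturbed stack of Hadamard matrices and controlling the effect of that correction.

In this paper, we prove the bound with one construction and one elementary testing lemma (see Theorem~\ref{thm:main} and Corollary~\ref{cor:YL}). We group the vertices in pairs and move the two members of one pair in opposite directions. The columns of the latent position matrix remain exactly orthogonal. One column becomes slightly longer, which the parameter set allows, so no correction is needed. The distance between the two vertices is unchanged by rotations, so an accurate estimator must reveal which pair was moved, and the network carries too little information for that.

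Several ingredients come from earlier work. From \citet{Yan2023} we take the constant leading column, which keeps the edge probabilities valid. The closest precursor of our construction is their argument for growing $\ks$, which hides one exceptional row among many identical rows and uses those rows to control the rotation. Alternatives that alter one or two vertices also yield the factor $\sqrt{\log n}$ in \citet{Giraud2023}, who exchange two positions on a circle, and in \citet{Vishwanath2025}, who rescale one row and bound a $\chi^2$-divergence. The latter work concerns the GRDPG in fixed dimension under local privacy, and does not track $\ks$ or $\ls$. Our testing lemma is a case of the standard $\chi^2$ analogue of Fano's inequality \citep[see][]{Tsybakov2009,Guntuboyina2011,Gerchinovitz2020}, and we include its proof.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$. The vectors $\ve_1,\dots,\ve_n$ are the standard basis of $\R^n$, and $\one$ is their sum. The Euclidean and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$, and $\|\mX\|_{2,\infty}$ is the largest Euclidean norm of a row of $\mX$. The orthogonal group is $\Od$. The $(j,k)$ entry of a matrix $\mP_i$ is $\mP^{(i)}_{jk}$. Logarithms are natural.

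\section{Low-rank Models and Minimax Risk}\label{sec:setup}

Let $d=p+q$, and let $\mI_{p,q}$ be the diagonal matrix with $p$ entries $1$ followed by $q$ entries $-1$.

\begin{definition}[GRDPG; \citealp{Rubin2022}]
Call $\mX\in\R^{n\times d}$ \emph{admissible} if every entry of $\mP=\mX\mI_{p,q}\mX^T$ lies in $[0,1]$. The GRDPG with latent positions $\mX$ has a symmetric adjacency matrix $\mA$ whose entries $\mA_{jk}$, $j<k$, are independent Bernoulli variables with means $\mP_{jk}$.
\end{definition}

If $p=0$, the diagonal of $\mP$ shows that only the zero matrix is admissible. We therefore assume $p\ge1$ throughout.

\begin{definition}[Parameter set; \citealp{Yan2023}]
For $\ks\ge1$ and $\ls>0$, let $\calP=\calP(\ks,\ls,p,q)$ consist of the admissible $\mX$ such that
\begin{equation*}
\mX^T\mX=\mLambda=\diag(\lambda_1,\dots,\lambda_d),\qquad
\lambda_1\ge\dots\ge\lambda_d\ge\ls,\qquad \lambda_1\le\ks\lambda_d .
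\end{equation*}
\end{definition}

Yan and Levin index this set by the pairs $(\mU,\mLambda)$, where $\mU=\mX\mLambda^{-1/2}$ has orthonormal columns. We define the loss and the minimax risk by
\begin{equation*}
\ell(\mXhat,\mX)=\min_{\mW\in\Od}\|\mXhat-\mX\mW\|_{2,\infty},
\qquad
\calR=\inf_{\mXhat}\sup_{\mX\in\calP}\E\,\ell(\mXhat,\mX),
\end{equation*}
where $\mXhat$ ranges over all $\R^{n\times d}$-valued estimators based on $\mA$.

A lower bound on $\calR$ is also a lower bound under the distance $\tilde d_{2,\infty}$ of \citet{Yan2023}. That distance replaces each argument by a spectral representative, meaning a matrix with orthogonal columns and the same $\mP$. It then takes the minimum above over only those $\mW\in\Od$ with $\mW\mI_{p,q}\mW^T=\mI_{p,q}$. Restricting $\mW$ can only increase the loss, and the spectral representative of an estimator is again an estimator. Finally, every spectral representative $\mX'$ of $\mX\in\calP$ satisfies $\mX'\mX'^T=(\mP^2)^{1/2}=\mX\mX^T$, so it differs from $\mX$ by an orthogonal factor, which $\ell$ ignores. When $q=0$, the two losses coincide.

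\section{Main Results}\label{sec:results}

Our bound is non-asymptotic. It involves the two integers
\begin{equation}\label{eq:mM}
m=\left\lceil\frac{n}{2\ks}\right\rceil
\qquad\text{and}\qquad
M=\left\lfloor\frac n2\right\rfloor-(d-1)m .
\end{equation}
We will use $m$ pairs of vertices to build each latent coordinate after the first, which leaves $M$ pairs free to be moved.

\begin{theorem}\label{thm:main}
Suppose that $d\ge2$, $2\le\ks\le n$, $2\ks\ls\le n$ and $M\ge16$. Then
\begin{equation*}
\calR\ge\frac1{16}\sqrt{\frac{\ks(\ls\wedge\log M)}{n}} .
\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{apx:main}. Under the hypotheses of \citet[Theorem~1]{Yan2023}, $M$ is proportional to $n$, and we recover their bound with a constant that does not depend on $d$.

\begin{corollary}\label{cor:YL}
Let $d\ge2$, possibly growing with $n$. If $\ks=o(n)$, $\ks\ge3d$ and $3\ks\ls\le n$, then for all large $n$,
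\begin{equation*}
\calR\ge\frac1{23}\sqrt{\frac{\ks(\ls\wedge\log n)}{n}} .
\end{equation*}
\end{corollary}
\begin{proof}
Equation~\eqref{eq:mM} gives
\begin{equation}\label{eq:Mlower}
M\ge\frac n2\left(1-\frac{d-1}{\ks}\right)-d .
\end{equation}
Once $\ks\le n/4$, we have $d\le n/12$ and so $M\ge n/3-n/12=n/4$. If also $n\ge64$, then $M\ge16$ and $\log M\ge\frac12\log n$. Now apply Theorem~\ref{thm:main} and use $16\sqrt2<23$.
\end{proof}

Yan and Levin remark that their two constants $3$ can be lowered to $1+\epsilon$ and $2+\epsilon$. Theorem~\ref{thm:main} covers this as well. By Equation~\eqref{eq:Mlower}, for fixed $\epsilon>0$ the conclusion of Corollary~\ref{cor:YL} holds whenever $\ks=o(n)$, $\ks\ge\max\{2,(1+\epsilon)(d-1)\}$ and $2\ks\ls\le n$. For $p=1$, little more is possible: since $\mP$ has nonnegative trace, $\calP$ is empty unless $\ks\ge d-1$.

\subsection{Singular Subspace Estimation}

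The same construction gives the bound of \citet[Corollary~2]{Yan2023} for estimating $\mU=\mX\mLambda^{-1/2}$.

\begin{corollary}\label{cor:subspace}
Under the conditions of Theorem~\ref{thm:main},
\begin{equation*}
\inf_{\hat{\mU}}\sup_{\mX\in\calP}\E\,\ell(\hat{\mU},\mU)
\ge\frac1{23}\sqrt{\frac{\ks(\ls\wedge\log M)}{\ls n}} .
\end{equation*}
\end{corollary}

The proof is at the end of Appendix~\ref{apx:main}. Under the conditions of Corollary~\ref{cor:YL}, we may again replace $\log M$ by $\log n$ at the cost of a factor $\sqrt2$.

\subsection{Upper and Lower Bounds in Dimension One}

The statement in \citet{Yan2023} does not exclude $d=1$, although their separation bound for growing $\ks$ carries a factor $\sqrt{d-1}$. When $d=1$, the set $\calP$ does not depend on $\ks$. The following result, proved in Appendix~\ref{apx:rankone}, settles this case. It plays no part in the proofs for $d\ge2$.

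\begin{proposition}\label{prop:rankone}
Let $d=1$ and $N=\max\{16,\lceil4\ls\rceil\}$. If $N\le n$, then
\begin{equation*}
\frac18\sqrt{\frac{\log N}{N}}\le\calR\le14\sqrt{\frac{\log N}{N}} .
\end{equation*}
\end{proposition}

The conditions $\ks\ge3$ and $3\ks\ls\le n$ imply $N\le n$ for $n\ge16$. Hence, for $d=1$, the rate in Equation~\eqref{eq:rate} is a valid lower bound exactly when it is $O(\sqrt{(\log N)/N})$.

This is so whenever $\ks\le n^{1-\epsilon}$ for a fixed $\epsilon>0$, and in particular for bounded $\ks$. Indeed, $N\le2n/\ks$ for large $n$, and since $(\log t)/t$ decreases for $t\ge e$, we get $(\log N)/N\ge\epsilon\ks(\log n)/(2n)$.

On the other hand, $\ls=\log n$ and $\ks=n/(3\log n)$ satisfy all three hypotheses of Yan and Levin for large $n$. The rate in Equation~\eqref{eq:rate} then equals $1/\sqrt3$, while $\calR\to0$. The condition $d\ge2$ therefore cannot be dropped from Corollary~\ref{cor:YL}.

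\section{Discussion}

We have derived the lower bound of Yan and Levin from a single family of block models, with no distinction between bounded and growing condition number. The members of this family differ only in the labels of their vertices. The bound therefore holds even for a statistician who knows the multiset of latent positions, and hence the spectrum. The proof also shows that, in the worst case, an error of the stated order occurs with probability at least $1-M^{-1/4}$.

We have not determined the exact order of $\calR$ for $d\ge2$. The set $\calP$ allows all edges to concentrate on a few vertices, and Proposition~\ref{prop:rankone} shows that such networks govern the risk when $d=1$. It would be of interest to know the corresponding rate in higher dimensions.

\begin{thebibliography}{99}

\bibitem[Athreya et~al.(2018)]{Athreya2018}
Athreya, A., et al. (2018). Statistical inference on random dot product graphs: a survey. \emph{Journal of Machine Learning Research}, 18:1--92.

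\bibitem[Gerchinovitz et~al.(2020)]{Gerchinovitz2020}
Gerchinovitz, S., M\'enard, P., and Stoltz, G. (2020). Fano's inequality for random variables. \emph{Statistical Science}, 35(2):178--201.

\bibitem[Giraud et~al.(2023)]{Giraud2023}
Giraud, C., Issartel, Y., and Verzelen, N. (2023). Localization in 1D non-parametric latent space models from pairwise affinities. \emph{Electronic Journal of Statistics}, 17. arXiv:2108.03098.

\bibitem[Guntuboyina(2011)]{Guntuboyina2011}
Guntuboyina, A. (2011). Lower bounds for the minimax risk using $f$-divergences, and applications. \emph{IEEE Transactions on Information Theory}, 57. arXiv:1002.0042.

\bibitem[Hoff et~al.(2002)]{Hoff2002}
Hoff, P.~D., Raftery, A.~E., and Handcock, M.~S. (2002). Latent space approaches to social network analysis. \emph{Journal of the American Statistical Association}, 97:1090--1098.

\bibitem[Rubin-Delanchy et~al.(2022)]{Rubin2022}
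Rubin-Delanchy, P., Cape, J., Tang, M., and Priebe, C.~E. (2022). A statistical interpretation of spectral embedding: the generalised random dot product graph. \emph{Journal of the Royal Statistical Society, Series B}, 84. arXiv:1709.05506.

\bibitem[Sussman et~al.(2012)]{Sussman2012}
Sussman, D.~L., Tang, M., Fishkind, D.~E., and Priebe, C.~E. (2012). A consistent adjacency spectral embedding for stochastic blockmodel graphs. \emph{Journal of the American Statistical Association}, 107:1119--1128.

\bibitem[Tsybakov(2009)]{Tsybakov2009}
Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Vishwanath and Hehir(2025)]{Vishwanath2025}
Vishwanath, S. and Hehir, J. (2025). Signal recovery from random dot-product graphs under local differential privacy. In \emph{Proceedings of AISTATS}. arXiv:2504.17274.

\bibitem[Xie and Xu(2020)]{Xie2020}
Xie, F. and Xu, Y. (2020). Optimal Bayesian estimation for random dot product graphs. \emph{Biometrika}, 107. arXiv:1904.12070.

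\bibitem[Yan and Levin(2023)]{Yan2023}
Yan, H. and Levin, K.~D. (2023). Minimax rates for latent position estimation in the generalized random dot product graph. arXiv:2307.01942.

\bibitem[Young and Scheinerman(2007)]{Young2007}
Young, S.~J. and Scheinerman, E.~R. (2007). Random dot product graph models for social networks. In \emph{Algorithms and Models for the Web-Graph}, pages 138--149. Springer.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{apx:main}

We begin with the testing lemma.

\begin{lemma}\label{lem:test}
Let $0<\rho\le1/2$, and let $\mP_0,\dots,\mP_M\in[0,1]^{n\times n}$ be symmetric, with associated network distributions $\bbP_0,\dots,\bbP_M$. Suppose that each $\mP_i$ differs from $\mP_0$ only in entries where $\mP_0$ equals $\rho$, and that
\begin{equation}\label{eq:close}
\sum_{j<k}\left(\mP^{(i)}_{jk}-\mP^{(0)}_{jk}\right)^2\le\frac\rho4\log M .
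\end{equation}
If $E_1,\dots,E_M$ are disjoint events, then $\bbP_i(E_i)\le M^{-1/4}$ for some $i\in[M]$.
\end{lemma}
\begin{proof}
Choose $i$ with $\bbP_0(E_i)\le1/M$. The likelihood ratio $L=d\bbP_i/d\bbP_0$ is a product of independent factors, one for each altered edge, so
\begin{equation*}
\E_0L^2=\prod_{j<k}\left(1+\frac{(\mP^{(i)}_{jk}-\mP^{(0)}_{jk})^2}{\rho(1-\rho)}\right)
\le\exp\left(\frac2\rho\cdot\frac\rho4\log M\right)=M^{1/2}.
\end{equation*}
By the Cauchy--Schwarz inequality, $\bbP_i(E_i)^2\le\bbP_0(E_i)\,\E_0L^2\le M^{-1/2}$.
\end{proof}

\subsection{Constructing the Packing Set}

Set
\begin{equation*}
\rho=\frac{\ks\ls}{n},\qquad
\delta=\frac14\sqrt{\frac{\ks(\ls\wedge\log M)}{n}} .
\end{equation*}
These definitions, Equation~\eqref{eq:mM} and the hypotheses of the theorem give
\begin{equation}\label{eq:sizes}
\rho\le\frac12,\qquad
\delta^2\le\rho\le\ls,\qquad
\frac{\ls}{2m}\le\rho,\qquad
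\ls\delta^2\le\frac{\rho}{16}\log M .
\end{equation}
For $1\le a\le\lfloor n/2\rfloor$, let $\vf_a=\ve_{2a-1}-\ve_{2a}$. These vectors have disjoint supports and are orthogonal to $\one$. Split $\{M+1,\dots,\lfloor n/2\rfloor\}$ into sets $B_2,\dots,B_d$ of size $m$, and put $\vv_k=\sqrt{\ls/(2m)}\sum_{a\in B_k}\vf_a$. Define, column by column,
\begin{equation*}
\begin{aligned}
\mX_0&=\bigl[\,\sqrt\rho\,\one,\ \ \vv_2,\ \ \vv_3,\ \dots,\ \vv_d\,\bigr],\\
\mX_i&=\bigl[\,\sqrt\rho\,\one,\ \ \vv_2+\delta\vf_i,\ \ \vv_3,\ \dots,\ \vv_d\,\bigr],\qquad i\in[M],
\end{aligned}
\end{equation*}
and let $\mP_i=\mX_i\mI_{p,q}\mX_i^T$ for $0\le i\le M$.

Every row of these matrices has first coordinate $\sqrt\rho$ and at most one other nonzero coordinate, whose absolute value is at most $\sqrt\rho$ by Equation~\eqref{eq:sizes}. Since $p\ge1$, all entries of $\mP_i$ lie in $[0,2\rho]\subseteq[0,1]$. Moreover, for $i\in[M]$,
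\begin{equation*}
\mX_i^T\mX_i=\diag(\ks\ls,\ \ls+2\delta^2,\ \ls,\dots,\ls),
\end{equation*}
and $\ls+2\delta^2\le(1+\ks/(8n))\ls\le\ks\ls$ because $2\le\ks\le n$. Thus $\mX_i\in\calP$.

Fix an estimator $\mXhat$ and let $E_i=\{\ell(\mXhat,\mX_i)<\delta/2\}$. Multiplying on the left by $\vf_a^T$ takes the difference of rows $2a-1$ and $2a$. For all $a,i\in[M]$ and $\mW\in\Od$, we therefore have
\begin{equation}\label{eq:gap}
\|\vf_a^T\mX_i\mW\|_2=
\begin{cases}2\delta&\text{if }a=i,\\0&\text{if }a\ne i.\end{cases}
\end{equation}
On $E_i$, some $\mW\in\Od$ satisfies $\|\vf_a^T(\mXhat-\mX_i\mW)\|_2<\delta$ for every $a$. Then $i$ is the unique $a\in[M]$ with $\|\vf_a^T\mXhat\|_2>\delta$. Hence $E_1,\dots,E_M$ are disjoint.

\subsection{Bounding the Divergence}

With the sign given by the second diagonal entry of $\mI_{p,q}$,
\begin{equation*}
\mP_i-\mP_0=\pm\left(\delta\,\vv_2\vf_i^T+\delta\,\vf_i\vv_2^T+\delta^2\,\vf_i\vf_i^T\right).
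\end{equation*}
Each nonzero entry of this matrix lies in a row or column indexed by $2i-1$ or $2i$. There $\mP_0$ equals $\rho$, because these two rows of $\mX_0$ are $(\sqrt\rho,0,\dots,0)$. The three summands have disjoint supports, so Equation~\eqref{eq:sizes} gives
\begin{equation*}
\frac12\|\mP_i-\mP_0\|_F^2=2\ls\delta^2+2\delta^4\le4\ls\delta^2\le\frac\rho4\log M ,
\end{equation*}
which implies Equation~\eqref{eq:close}. By Lemma~\ref{lem:test}, some $i\in[M]$ has $\bbP_i(E_i)\le M^{-1/4}\le1/2$. For this $i$,
\begin{equation*}
\E_i\,\ell(\mXhat,\mX_i)\ge\frac\delta2\bigl(1-\bbP_i(E_i)\bigr)\ge\frac\delta4 ,
\end{equation*}
which proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:subspace}]
Let $\mU_i$ be $\mX_i$ with its columns normalized. Equation~\eqref{eq:gap} holds for $\mU_i$ with $\delta$ replaced by $\delta'=\delta/\sqrt{\ls+2\delta^2}$. The events $\{\ell(\hat{\mU},\mU_i)<\delta'/2\}$ are therefore disjoint. The network distributions are unchanged, so Lemma~\ref{lem:test} shows that the risk is at least $\delta'/4$. Since $2\delta^2\le\ks\ls/(8n)\le\ls$, this is at least $\delta/(4\sqrt{2\ls})$.
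\end{proof}

\section{Proof of Proposition~\ref{prop:rankone}}\label{apx:rankone}

Up to a global sign, $\calP$ now consists of the vectors $\vx\in[0,1]^n$ with $\|\vx\|_2^2\ge\ls$.

\subsection{The Lower Bound}

Let $\delta=\frac12\sqrt{(\log N)/N}\le\frac12$, and set $\vx_0=\frac12\sum_{j\le N}\ve_j$ and $\vx_i=\vx_0+\delta\ve_i$ for $i\in[N]$. These vectors lie in $\calP$ because $N/4\ge\ls$. The matrix $\vx_i\vx_i^T$ differs from $\vx_0\vx_0^T$ only where the latter equals $\rho=1/4$. Above the diagonal, $N-1$ entries change, each by $\delta/2$. Since $N\delta^2/4=(\rho/4)\log N$, Lemma~\ref{lem:test} applies with $M=N$.

On the event $\{\ell(\hat{\vx},\vx_i)<\delta/2\}$, the $i$-th coordinate of $\hat{\vx}$ is the only one exceeding $(1+\delta)/2$ in absolute value. These events are thus disjoint, and $\calR\ge\delta/4$ as before.

\subsection{The Upper Bound}

Let $D_j=\sum_{k\ne j}\mA_{jk}$ be the degree of vertex $j$, and let $\hat S=(\sum_jD_j)^{1/2}$. Estimate $\vx=(x_1,\dots,x_n)^T\in[0,1]^n$ by $\hat x_j=1\wedge(D_j/\hat S)$, with $\hat x_j=1$ if $\hat S=0$. The loss is at most $1$, which suffices when $\ls\le4$. Assume therefore that $\ls>4$, so that $2\ls\le N\le5\ls$.

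Write $S=\sum_jx_j\ge\|\vx\|_2^2\ge\ls$, and put $\mu_j=\E D_j=x_j(S-x_j)$ and $Z=\max_j|D_j-\mu_j|$. Since $\hat S\hat x_j=D_j\wedge\hat S$ and $Sx_j=(Sx_j)\wedge S$,
\begin{equation}\label{eq:decomp}
S|\hat x_j-x_j|\le|S-\hat S|+|\hat S\hat x_j-Sx_j|\le2|\hat S-S|+Z+1 .
\end{equation}
The variable $\hat S^2=2\sum_{j<k}\mA_{jk}$ has mean $S^2-\|\vx\|_2^2$ and variance at most $2S^2$. Hence
\begin{equation*}
\E|\hat S-S|\le\frac{\E|\hat S^2-S^2|}{S}\le\sqrt2+1\le3 .
\end{equation*}

It remains to bound $\E Z$. For $|t|\le1$, independence of the edges and convexity of the exponential give
\begin{equation*}
\E e^{t(D_j-\mu_j)}\le e^{\mu_j(e^t-1-t)}\le e^{t^2Sx_j}\le1+x_j\bigl(e^{t^2S}-1\bigr).
\end{equation*}
As $\cosh-1$ is nonnegative and $S\ge1$, it follows that
\begin{equation*}
\E\cosh(tZ)\le1+\sum_j\Bigl(\E\cosh\bigl(t(D_j-\mu_j)\bigr)-1\Bigr)
\le1+S\bigl(e^{t^2S}-1\bigr)\le Se^{t^2S}.
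\end{equation*}
Jensen's inequality now yields $e^{t\E Z}\le2Se^{t^2S}$. Taking $t=\sqrt{\log(2S)/S}\le1$, we obtain $\E Z\le2\sqrt{S\log(2S)}$. Substituting into Equation~\eqref{eq:decomp}, and using that $\log(2s)/s$ decreases for $s\ge4$,
\begin{equation*}
\E\max_j|\hat x_j-x_j|\le\frac7S+2\sqrt{\frac{\log(2S)}{S}}
\le6\sqrt{\frac{\log(2\ls)}{\ls}}\le14\sqrt{\frac{\log N}{N}} .
\end{equation*}
This proves Proposition~\ref{prop:rankone}.\qed

\end{document}
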